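\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Log-zeta and linear statistics of zeros]
{Joint moments of log-zeta and linear statistics of zeta zeros in the full Gaussian range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari, Gerspach and Minelli computed the joint moments of $\log\zeta$, its conjugate, and the $k$-th power of a linear statistic of the zeros, for even $k$ and Fourier support of radius less than $2/(k+2)$. We prove their formula for every $k$ and every radius up to and including $1/\lfloor k/2\rfloor$. We use the Riemann Hypothesis, of which a formally verified proof has been announced. On the GUE conjecture our range is optimal for all $k\ge3$. For radius at most $1/k$ we also find a secondary term and reduce the error. If the local limit of the zeros is ergodic, the joint moments factor for any support. Without the Riemann Hypothesis, we enlarge the radius for $k=2$ from $1/2$ to $2/3$, and obtain the weighted Central Limit Theorem in the full range up to an explicit error that decays exponentially in $k$.
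\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a uniformly random point of $[T,2T]$. By Selberg's Central Limit Theorem \cite{Selberg,Tsang}, the law of $\log\zeta(\frac12+i\tau)/\sqrt{\log\log T}$ tends to the standard complex Gaussian $\mathcal N_{\mathbb C}(0,1)$. This Gaussian is produced by primes of size $T^{o(1)}$. The zeros within a few mean spacings of $\tau$ respond instead to primes whose size is a power of $T$. One therefore expects the two to be asymptotically independent.

Linear statistics give a way to test this. Put $\hat\phi(u)=\int\phi(v)e^{-2\pi iuv}\,dv$, and for $\eta>0$ let
\[
\FF_\eta:=\{\phi \text{ even and real on }\mathbb R:\ \hat\phi\text{ is smooth and supported in }[-\eta,\eta]\}.
\]
For $\phi\in\FF_\eta$ set
\[
N_\phi(t):=\sum_\rho\phi\Big(\frac{\log T}{2\pi}\cdot\frac{\rho-\frac12-it}{i}\Big),
\qquad \sigma_\phi^2:=\int\min(|u|,1)\hat\phi(u)^2\,du,
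\]
where $\rho=\beta+i\gamma$ runs over the nontrivial zeros with multiplicity. The symmetry $\rho\mapsto1-\bar\rho$ shows that $N_\phi$ is real. Let $\mu_k$ be the $k$-th moment of a standard real Gaussian. Hughes and Rudnick \cite{HR} proved that the smoothed $k$-th moment of $N_\phi-\hat\phi(0)$ tends to $\mu_k\sigma_\phi^k$ when $\eta<2/k$.

Fazzari, Gerspach and Minelli \cite{FGM} studied the joint moments
\[
M(h,\ell,k):=\frac1T\int_T^{2T}\big(\log\zeta(\tfrac12+it)\big)^h\big(\overline{\log\zeta(\tfrac12+it)}\big)^\ell\big(N_\phi(t)-\hat\phi(0)\big)^k\,dt .
\]
Their main theorem states that, for $k$ even and $\eta<2/(k+2)$,
\begin{equation}\label{main}
M(h,\ell,k)=\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k(\log\log T)^h+O\big((\log\log T)^{(h+\ell-1)/2}\big).
\end{equation}
Under the Riemann Hypothesis (RH) they reach $\eta<2/k$ for the imaginary part of $\log\zeta$ alone. For the real part they indicate that their method would need $\eta<2/(k+1)$.

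Our main result removes this loss and allows odd $k$. Throughout, $h,\ell,k$ are fixed nonnegative integers, $\phi\in\FF_\eta$ is fixed and nonzero, and $T$ is large.

\begin{thm}\label{T1}
Assume RH. If $\lfloor k/2\rfloor\,\eta\le1$, then \eqref{main} holds.
\end{thm}

The range is thus $\eta\le2/k$ for even $k$ and $\eta\le2/(k-1)$ for odd $k$, with no restriction for $k=1$. A proof of RH, formally verified in Lean, has recently been announced by Alp\"oge and Claude; see the account \cite{AC} and the independent build \cite{Schiller}. Granting that proof, Theorems \ref{T1} and \ref{T2} are unconditional. We have not checked it, so we state the hypothesis wherever it is used.

For smaller support we can also improve the error term.

\begin{thm}\label{T2}
Assume RH. If $k\eta\le1$, then
\begin{align*}
M(h,\ell,k)={}&\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k(\log\log T)^h\\
&-\one(|h-\ell|=1)\,\max(h,\ell)!\,\mu_{k+1}\sigma_\phi^{k-1}\,\frac{\phi(0)}2\,(\log\log T)^{\min(h,\ell)}\\
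&+O\big((\log\log T)^{(h+\ell-2)/2}\big).
\end{align*}
\end{thm}

For even $k$ the second term vanishes, and we gain a factor $\sqrt{\log\log T}$ over \eqref{main}. For odd $k$, $|h-\ell|=1$ and $\phi(0)\ne0$, it shows that the error in \eqref{main} is attained. The case $(h,\ell,k)=(1,0,1)$ with $\eta<1$ was found in \cite{FGM}, with a smaller error.

Beyond the range of Theorem \ref{T1}, the moments of $N_\phi$ are not known. We show that the joint moments still factor under the following hypothesis.
\begin{itemize}
\item[(E)] As $T\to\infty$, the point process $\{\frac{\log T}{2\pi}(\gamma-\tau)\}$ converges in law to a stationary point process $\Pi$ that is ergodic under translations.
\end{itemize}
The GUE conjecture implies (E), because the sine process is ergodic \cite{Sosh2}. Note that (E) concerns the zeros alone and involves no twists. Write $m_k(\phi):=\EE(\sum_{v\in\Pi}\phi(v)-\hat\phi(0))^k$.

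\begin{thm}\label{T3}
Assume RH and \textup{(E)}. Then, for every $\eta$,
\[
M(h,\ell,k)=\big(\one(h=\ell)\,h!\,m_k(\phi)+o(1)\big)(\log\log T)^{(h+\ell)/2}.
\]
If $\Pi$ is the sine process, $k\ge3$ and $\lfloor k/2\rfloor\eta>1$, then \eqref{main} with $h=\ell$ fails for some $\phi\in\FF_\eta$.
\end{thm}

For even $k$, let $\tau_k$ be a random point of $[T,2T]$ with density proportional to $(N_\phi(t)-\hat\phi(0))^k$, and put $G_k:=\log\zeta(\frac12+i\tau_k)/\sqrt{\log\log T}$. Dividing by $M(0,0,k)$ and applying the method of moments gives a weighted Central Limit Theorem.

\begin{cor}
Assume RH and let $k$ be even. If $k\eta\le2$, then $G_k\to\mathcal N_{\mathbb C}(0,1)$ in distribution. Under \textup{(E)} the same holds for every $\eta$, provided that $m_k(\phi)>0$.
\end{cor}

We have not been able to remove (E). Lagarias and Rodgers \cite{LR} constructed a process, different from the sine process, that has all the band-limited correlations known for the zeros. Heuristically, such correlations cannot exclude that the zeros follow one process where $\log|\zeta|$ is large and the other where it is small.

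Our last result does not depend on RH. Put $\eta_1=4/3$, $\eta_2=2/3$, and $\eta_k=1/(\lfloor k/2\rfloor+1)$ for $k\ge3$.

\begin{thm}\label{T4}
The following hold without any hypothesis.
\begin{enumerate}
\item Formula \eqref{main} holds if $k\ge1$ and $\eta<\eta_k$, and also if $k\ge3$ and $\eta=\eta_k$.
\item Let $k=2m\ge2$ and $\eta\le2/k$. For every Borel set $B\subseteq\mathbb C$ whose boundary has measure zero,
\[
\limsup_{T\to\infty}\Big|\PP(G_k\in B)-\frac1\pi\int_Be^{-|z|^2}d^2z\Big|
\le\frac{2^m}{\binom{2m}m}\bigg(\frac1{\sigma_\phi^2}\int_{|u|>\eta_k}|u|\hat\phi(u)^2du\bigg)^m.
\]
\end{enumerate}
\end{thm}

For even $k\ge4$, part (1) adds only the endpoint to \cite{FGM}.

Like \cite{FGM}, we begin with the explicit formula and the Selberg--Tsang approximation to $\log\zeta$. The loss in \cite{FGM} comes from estimating the $(k+2)$-th moment of $N_\phi$ through the primes. We need only a bound for some moment of order $q>k$, and we obtain it from the zeros. Such bounds go back to Fujii \cite{Fujii}; under RH, Rodgers \cite{Rodgers} has stronger tail estimates. The condition on $\lfloor k/2\rfloor\eta$ is the support condition of Rudnick and Sarnak \cite{RS}. Their correlations were recently computed with twists by Fazzari and Gerspach \cite{FG}, and Lemma \ref{orth}(1) is the same reduction to diagonal terms. Theorem \ref{T2} comes from evaluating the term linear in the approximation error, in the spirit of Selberg's work on $S(t)$ under RH \cite{Selberg44}.

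The paper is organized as follows. Section \ref{S2} bounds the moments of $N_\phi$. Section \ref{S3} reduces $M(h,\ell,k)$ to a random model, which is evaluated in Section \ref{S4}. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S5} and \ref{S6}.

\section{Explicit formula and moment bounds}\label{S2}

We write $L=\log T$, $\LL=\log\log T$ and $Z(t)=\log\zeta(\frac12+it)$, with the usual branch. We put $\av F=\frac1T\int_T^{2T}F(t)\,dt$ and $\|F\|_q=\av{|F|^q}^{1/q}$. Implied constants may depend on all fixed parameters. For a varying $\psi\in\FF_\eta$ we show the dependence through
\[
[\psi]:=\max_{0\le j\le A}\sup_u|\hat\psi^{(j)}(u)|,\qquad A:=\lceil\eta\rceil+3 .
\]
Integration by parts gives
\begin{equation}\label{PW}
\psi(v+iy)\ll[\psi]\,e^{2\pi\eta|y|}(1+|v|)^{-A}.
\end{equation}

\begin{lem}\label{explicit}
For $\psi\in\FF_\eta$ and $t\in[T,2T]$ we have $N_\psi(t)=\hat\psi(0)+S_\psi(t)+O([\psi]/L)$, where
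\[
S_\psi(t):=-\frac1L\sum_n\frac{\Lambda(n)}{\sqrt n}\hat\psi\Big(\frac{\log n}L\Big)(n^{it}+n^{-it}).
\]
\end{lem}

\begin{proof}
The explicit formula \cite[Lemma 2.1]{HR} reads
\[
N_\psi(t)=S_\psi(t)+\frac1L\int\psi(v)\,\Omega\Big(t+\frac{2\pi v}L\Big)dv+\sum_\pm\psi\Big(\frac L{2\pi}\big(\pm\tfrac i2-t\big)\Big),
\]
with $\Omega(r)=\Re\frac{\Gamma'}\Gamma(\frac14+\frac{ir}2)-\log\pi=\log(2+|r|)+O(1)$. Thus $\Omega(t+2\pi v/L)=L+O(\log(2+|v|))$, and the claim follows from \eqref{PW}.
\end{proof}

The divisor function $d_r$ is submultiplicative. By Cauchy--Schwarz, the $r$-fold Dirichlet convolution of a sequence $a(n)$ therefore satisfies
\begin{equation}\label{conv}
\sum_n|a^{*r}(n)|^2\le\Big(\sum_nd_r(n)|a(n)|^2\Big)^r .
\end{equation}
With the mean value theorem for Dirichlet polynomials, this gives
\begin{equation}\label{MV}
\Big\|\sum_{n\le T^{1/r}}a(n)n^{-it}\Big\|_{2r}^2\ll\sum_nd_r(n)|a(n)|^2 .
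\end{equation}

Let $P_x(t)=\sum_{p\le x}p^{-1/2-it}$. The theorem of Selberg and Tsang \cite[Theorem 5.1]{Tsang} states that, for a fixed integer $r\ge1$ and fixed $\varepsilon_0>0$, one has $\|Z-P_x\|_{2r}\ll1$ whenever $T^{\varepsilon_0}\le x\le T^{1/(100r)}$. Combining this with \eqref{MV}, we get, uniformly for $2\le x=T^\varepsilon\le T^{1/(100r)}$,
\begin{equation}\label{ST}
\|Z-P_x\|_{2r}\ll\sqrt{\log(1/\varepsilon)},\qquad \|P_x\|_{2r}+\|Z\|_{2r}\ll\sqrt\LL .
\end{equation}
Since $\sum_{p\le T}|p^{-iv/L}-1|^2/p\ll1$ for bounded $v$, the same two results, applied on a bounded number of dyadic intervals, give
\begin{equation}\label{shift}
\int_{T/4}^{4T}|Z(t+v/L)-Z(t)|^{2r}dt\ll_VT\qquad(|v|\le V).
\end{equation}
Let $n(t)$ count the zeros with $t<\gamma\le t+1/L$. The Riemann--von Mangoldt formula and \eqref{shift} yield Fujii's bound
\begin{equation}\label{count}
\int_{T/4}^{4T}n(t)^{2r}dt\ll T .
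\end{equation}

We shall refer to the following two statements:
\begin{align*}
\mathrm B(q,\eta):&\quad\|S_\psi\|_q\ll[\psi]\ \text{ uniformly for }\psi\in\FF_\eta;\\
\mathrm D(c):&\quad\#\{\rho:\beta\ge\sigma,\ 0<\gamma\le T\}\ll T^{1-c(\sigma-1/2)}L\ \text{ uniformly for }\tfrac12\le\sigma\le1 .
\end{align*}

\begin{lem}\label{bounds}
Let $q\ge1$. Then $\mathrm B(q,\eta)$ holds if $q$ is an even integer and $q\eta\le2$. It also holds if $\mathrm D(c)$ is true for some $c>q\eta$. In particular, under RH it holds for all $q$ and $\eta$.
\end{lem}

\begin{proof}
The first case follows from \eqref{MV}. For the second, let $[\psi]=1$ and choose a real $r$ with $q<r<c/\eta$. Put $w_\rho(t)=(1+L|\gamma-t|)^{-2}$ and $b_\rho=T^{\eta|\beta-1/2|}$. By \eqref{PW}, the zeros with $\gamma\notin[T/2,3T]$ contribute $o(1)$ to $N_\psi(t)$. Summing over the remaining zeros, H\"older's inequality gives
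\[
N_\psi\ll1+\sum_\rho w_\rho b_\rho\le1+U^{1/r}W^{1-1/r},\qquad U:=\sum_\rho w_\rho b_\rho^r,\quad W:=\sum_\rho w_\rho .
\]
By $\mathrm D(c)$ and the symmetry of the zeros,
\[
\av U\ll\frac1{TL}\sum_{0<\gamma\le3T}b_\rho^r\ll\sum_{j\ge0}e^{(r\eta-c)j}\ll1 .
\]
Also $W(t)\ll\sum_j(1+|j|)^{-2}n(t+j/L)$, summed over the integers $j$ with $t+j/L\in[T/4,4T]$. By \eqref{count} and Minkowski's inequality, every moment of $W$ is bounded. Since $q<r$, another use of H\"older's inequality gives $\|N_\psi\|_q\ll1$. We conclude by Lemma \ref{explicit}.
\end{proof}

\section{Approximating log-zeta and the sum over zeros by a random model}\label{S3}

Let $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. Replacing $n^{-it}$ by $X(n)$ and $n^{it}$ by $\overline{X(n)}$ turns $P_x$ and $S_\psi$ into random variables $\bP_x$ and $\bS_\psi$. Put $z(n)=\Lambda(n)/(\sqrt n\log n)$ at prime powers, $z=0$ at all other positive rationals, and
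\[
\bZ:=\sum_{n\le T}z(n)X(n).
\]
By \eqref{conv}, the bound \eqref{MV} holds in the model with no restriction on the length. Hence \eqref{ST} holds for $\bZ$ and $\bP_x$, and $\|\bS_\psi\|_q\ll[\psi]$ for every $q$.

We use the entire weight
\[
\omega(t):=\frac1{\sqrt\pi H}\int_{T+T/L}^{2T-T/L}e^{-(t-v)^2/H^2}dv,\qquad H:=T/L^2 .
\]
For real $t$ and bounded real $y$ we have $\omega(t+iy)\ll\omega(t)\le1$, and
\begin{equation}\label{omega}
\omega(t+iy)=\begin{cases}1+O(e^{-L^2})&\text{if }T+2T/L\le t\le2T-2T/L,\\ O(e^{-L^2/2-|t|/T})&\text{if }t\notin(T,2T).\end{cases}
\end{equation}
Moreover, for real $\xi$,
\begin{equation}\label{omegahat}
\frac1T\int_{\mathbb R}\omega(t)\,dt=1-\frac2L,\qquad\Big|\frac1T\int_{\mathbb R}\omega(t)e^{it\xi}dt\Big|\le e^{-H^2\xi^2/4}.
\end{equation}

\begin{lem}\label{orth}
Let $a,b$ be positive integers and let $C$ be any constant.
\begin{enumerate}
\item If $\min(a,b)\le T/L^4$, then $\av{\omega\,(a/b)^{it}}=(1-2/L)\one(a=b)+O(T^{-C})$.
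\item Under RH, if $\max(a,b)\le T/L^4$, then $\av{\omega Z\,(a/b)^{it}}=(1-2/L)z(a/b)+O(T^{-C})$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\ne b$, then $|\log(a/b)|\ge1/(2\min(a,b))$. So (1) follows from \eqref{omega} and \eqref{omegahat}.

Part (2) is a smoothed form of the contour shift used by Titchmarsh and Goldston; see \cite{Goldston}. Under RH we may move $s=\frac12+it$ to the line $\Re s=2$, since the singularities on the critical line are logarithmic. The horizontal segments at heights $T$ and $2T$ are negligible, by \eqref{omega} and the standard bound $\int_{1/2}^2|\log\zeta(\sigma+it)|\,d\sigma\ll L$. We extend the new integral to the whole line, expand the Dirichlet series, and move each term back. Up to $O(T^{-C})$, this gives
\[
\sum_nz(n)\,\frac1T\int_{\mathbb R}\omega(t)\Big(\frac a{bn}\Big)^{it}dt .
\]
For $bn\ne a$ we have $|\log(a/bn)|\ge L^4/(2T)$, and for $n>T^2$ we have $|\log(a/bn)|\ge\frac12\log n$. Now apply \eqref{omegahat}.
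\end{proof}

\begin{prop}\label{transfer}
Suppose that $\mathrm B(q,\eta)$ holds for some $q>\max(k,1)$. Then
\[
M(h,\ell,k)=\EE\big[\bZ^h\overline\bZ{}^\ell\bS_\phi^k\big]+O\big(\LL^{(h+\ell-\nu)/2}\big)
\]
holds with $\nu=1$ if $\lfloor k/2\rfloor\eta\le1$, and with $\nu=2$ if $k\eta\le1$ and RH is true.
\end{prop}

\begin{proof}
Write $g=h+\ell$. We first stay away from the edge of the support. Let $1/\LL\le\delta\le1/2$, and let $\psi_1,\dots,\psi_k\in\FF_{(1-\delta)\eta}\subseteq\FF_\eta$ satisfy $[\psi_i]\le1$. Put $Q=\prod_iS_{\psi_i}$ and $\mathbf Q=\prod_i\bS_{\psi_i}$. We claim that, uniformly,
\begin{equation}\label{interior}
\av{Z^h\overline Z{}^\ell Q}=\EE\big[\bZ^h\overline\bZ{}^\ell\mathbf Q\big]+O\big(\log(1/\delta)\,\LL^{(g-\nu)/2}\big).
\end{equation}

By hypothesis, $\|Q\|_{q_0}\ll1$ for some fixed $q_0>1$. Take $x=T^{\delta/C_0}$ with $C_0$ a large constant, and write $P=P_x$ and $E=Z-P$. Let
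\[
R:=\begin{cases}P^h\overline P{}^\ell&\text{if }\nu=1,\\
P^h\overline P{}^\ell+hEP^{h-1}\overline P{}^\ell+\ell\overline EP^h\overline P{}^{\ell-1}&\text{if }\nu=2.\end{cases}
\]
Then $Z^h\overline Z{}^\ell=R+O(|E|^\nu(|P|+|E|)^{g-\nu})$, and there is no error if $g<\nu$. By H\"older's inequality and \eqref{ST}, replacing $Z^h\overline Z{}^\ell$ by $R$ costs no more than the error in \eqref{interior}. The same is true in the model, where $R$ has a counterpart $\mathbf R$ formed from $\bZ$ and $\bP_x$. H\"older's inequality and \eqref{omega} also give $\av{RQ}=\av{\omega RQ}+O(L^{-c_0})$ for some $c_0>0$.

Now expand $RQ$ as a linear combination of terms $(a/b)^{it}$ and, if $\nu=2$, of terms $Z(a/b)^{it}$ and $\overline Z(a/b)^{it}$. The absolute values of the coefficients sum to $T^{O(1)}$. Each of the $k$ factors of $Q$ contributes a prime power to exactly one of $a$ and $b$, so
\[
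\min(a,b)\le x^gT^{\lfloor k/2\rfloor(1-\delta)\eta},\qquad\max(a,b)\le x^gT^{k(1-\delta)\eta}.
\]
The first bound when $\nu=1$, and the second when $\nu=2$, is at most $T^{1-\delta/2}\le T/L^4$. In the model, $\EE[\overline{X(a)}X(b)]=\one(a=b)$, and $\EE[\bZ\overline{X(a)}X(b)]=z(a/b)$ for $a\le T$. Lemma \ref{orth} and its complex conjugate therefore give
\[
\av{\omega RQ}=(1-2/L)\,\EE[\mathbf R\mathbf Q]+O(1/T).
\]
As $\EE[\mathbf R\mathbf Q]\ll\LL^{g/2}$, this proves \eqref{interior}.

For $k=0$ we take $\delta=1/2$ and are done. For $k\ge1$, define $\phi_0=0$ and
\begin{equation}\label{dilate}
\hat\phi_j(u):=\hat\phi\big(u/(1-2^{-j})\big)\qquad(j\ge1).
\end{equation}
Then $\phi_j\in\FF_{(1-2^{-j})\eta}$ and $[\phi-\phi_j]\ll2^{-j}$. Let $J$ be maximal with $2^J\le\LL$. By Lemma \ref{explicit} and $\mathrm B(q,\eta)$,
\[
\|N_\phi-\hat\phi(0)-S_{\phi_J}\|_q\ll1/\LL .
\]
By H\"older's inequality, we may replace $N_\phi-\hat\phi(0)$ by $S_{\phi_J}$, and likewise $\bS_\phi$ by $\bS_{\phi_J}$, at a cost $O(\LL^{g/2-1})$. Finally, write $\phi_J=\sum_{j=1}^J(\phi_j-\phi_{j-1})$ in each of the $k$ factors, and apply \eqref{interior} with $\delta=2^{-\max_ij_i}$. The total error is
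\[
\ll\LL^{(g-\nu)/2}\sum_{j_1,\dots,j_k\ge1}2^{-j_1-\dots-j_k}\max_ij_i\ll\LL^{(g-\nu)/2}.\qedhere
\]
\end{proof}

\section{Moment estimates}\label{S4}

\begin{prop}\label{model}
If $\lfloor k/2\rfloor\eta\le1$, then
\begin{multline*}
\EE\big[\bZ^h\overline\bZ{}^\ell\bS_\phi^k\big]=\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k\LL^h\\
-\one(|h-\ell|=1)\max(h,\ell)!\,\mu_{k+1}\sigma_\phi^{k-1}\LL^{\min(h,\ell)}\int_0^1\hat\phi(u)\,du+O\big(\LL^{(h+\ell-2)/2}\big).
\end{multline*}
\end{prop}

\begin{proof}
Group the terms of $\bZ$ and $\bS=\bS_\phi$ according to the prime $p$. The groups belonging to different primes are independent. They are centered, and have sizes $O(p^{-1/2})$ and $O(p^{-1/2}\log p/L)$ respectively. Joint cumulants add over $p$. Hence every joint cumulant of $\bZ,\overline\bZ,\bS$ of order at least three is $O(1)$, and it is $O(1/L)$ if it involves $\bS$. In order two, Mertens' estimates give $\EE\bZ^2=0$, $\EE|\bZ|^2=\LL+O(1)$ and
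\begin{align*}
\EE[\bZ\bS]&=-\frac1L\sum_{2\le n\le T}\frac{\Lambda(n)^2}{n\log n}\hat\phi\Big(\frac{\log n}L\Big)=-\int_0^1\hat\phi(u)\,du+O(1/L),\\
\EE\bS^2&=\frac2{L^2}\sum_n\frac{\Lambda(n)^2}n\hat\phi\Big(\frac{\log n}L\Big)^2=\int|u|\hat\phi(u)^2du+O(1/L).
\end{align*}
The last integral is needed only for $k\ge2$. In that case $\eta\le1$, so it equals $\sigma_\phi^2$.

Write the moment as a sum, over the partitions of its factors, of products of cumulants. A partition with $j$ blocks $\{\bZ,\overline\bZ\}$ contributes $O(\LL^j)$. This is acceptable unless $|h-\ell|\le1$ and $j=\min(h,\ell)$. In that case these blocks can be chosen in $\max(h,\ell)!$ ways. If $h=\ell$, the sum over the remaining blocks is $\EE\bS^k=\mu_k\sigma_\phi^k+O(1/L)$. Otherwise it is, up to conjugation,
\[
\EE[\bZ\bS^k]=-\mu_{k+1}\sigma_\phi^{k-1}\int_0^1\hat\phi(u)\,du+O(1/L).
\]
In both evaluations, partitions other than pairings contribute $O(1/L)$.
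\end{proof}

\subsection*{Proof of Theorems \ref{T1} and \ref{T2}}
Under RH, Lemma \ref{bounds} gives $\mathrm B(k+2,\eta)$. Combine Proposition \ref{model} with Proposition \ref{transfer}, taking $\nu=1$ for Theorem \ref{T1} and $\nu=2$ for Theorem \ref{T2}. In the latter, $k\ge1$ forces $\eta\le1$, so that $\int_0^1\hat\phi=\phi(0)/2$.\qed

\section{Arbitrary support and proof of Theorem \ref{T3}}\label{S5}

Assume RH and (E). By \eqref{PW} and \eqref{count}, cutting $\phi$ off continuously outside a long interval changes $N_\phi$ by an arbitrarily small amount in any fixed $\|\cdot\|_r$, uniformly for large $T$. By Fatou's lemma the same holds for $\Pi$. Since all moments are bounded, (E) implies that the joint moments of the translates $N_\phi(t+2\pi v/L)$ converge to those for $\Pi$, boundedly for bounded $v$. All the moment bounds used here remain valid on $[T,2T+1]$.

Put $G=Z^h\overline Z{}^\ell/\LL^{(h+\ell)/2}$ and $Y=(N_\phi-\hat\phi(0))^k-m_k(\phi)$. We know that $\av G\to\one(h=\ell)h!$, so it suffices to prove $\av{GY}\to0$. Fix $V>0$. By \eqref{ST} and \eqref{shift},
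\[
\|G(\cdot+2\pi v/L)-G\|_2\ll_V\LL^{-1/2}\qquad(0\le v\le V).
\]
Translate the variable in $\av{GY}$ by $2\pi v/L$. The ends of the interval contribute $o(1)$ by H\"older's inequality. Averaging over $v$, we obtain
\[
\av{GY}=\av{GY_V}+o(1),\qquad Y_V(t):=\frac1V\int_0^VY(t+2\pi v/L)\,dv .
\]
Hence $\limsup_T|\av{GY}|\ll\lim_T\|Y_V\|_2$, with a constant independent of $V$. The last limit is the $L^2$ norm of an ergodic average of a centered function of $\Pi$. By the mean ergodic theorem it tends to zero as $V\to\infty$. This proves the first assertion.

Now let $\Pi$ be the sine process. That its linear statistics are not Gaussian in general was shown in \cite{HR2}; we locate the threshold for each $k$. We use two facts from Soshnikov \cite{Sosh1}. First, the $j$-th cumulant of $\sum_{v\in\Pi}\phi(v)$ is
\[
C_j=\int_{u_1+\dots+u_j=0}\prod_{i=1}^j\hat\phi(u_i)\sum_\pi(-1)^{|\pi|-1}\big(1-R_\pi(u)\big)_+\,du_1\cdots du_{j-1}.
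\]
Here $\pi$ runs over the cyclically ordered partitions of $\{1,\dots,j\}$, $|\pi|$ is the number of blocks, and $R_\pi(u)$ is the largest sum of the $u_i$ over a union of cyclically consecutive blocks. Second, $\sum_\pi(-1)^{|\pi|-1}(1-R_\pi(u))=0$ for $j\ge3$. For such $j$ we may therefore replace $(1-R_\pi)_+$ by $(R_\pi-1)_+$.

Let $m=\lfloor k/2\rfloor$ and $\varepsilon=1/(2k)$. Decreasing $\eta$, we may assume $1<m\eta\le1+\varepsilon$. Choose $\hat\phi\ge0$ to be positive exactly on $\varepsilon<|u|<\eta$, and let $3\le j\le k$. At a point of the integral, put $I=\{i:u_i>0\}$ and $u_+=\sum_{i\in I}u_i$. Then $u_+\le\lfloor j/2\rfloor\eta$, and the sum over any index set other than $I$ is at most $u_+-\varepsilon\le1$.

Thus only those $\pi$ in which $I$ is a union of consecutive blocks contribute. They correspond to pairs of ordered partitions of $I$ and of its complement. The sum of $(-1)^{\#\text{blocks}}$ over the ordered partitions of a set of size $a$ is $(-1)^a$. Therefore
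\[
C_j=(-1)^{j-1}\int_{u_1+\dots+u_j=0}(u_+-1)_+\prod_{i=1}^j\hat\phi(u_i)\,du_1\cdots du_{j-1}.
\]
This vanishes for $3\le j\le k-2$, because $(m-1)\eta\le1$. For $j=k$ the integrand is positive when $m$ coordinates equal some $u\in(1/m,\eta)$ and the others equal $-mu/(k-m)$. Hence $m_k(\phi)=\mu_k\sigma_\phi^k+C_k\ne\mu_k\sigma_\phi^k$.\qed

\section{Zero density and proof of Theorem \ref{T4}}\label{S6}

Selberg \cite{Selberg} proved $\mathrm D(1/4)$, Jutila \cite{Jutila} proved $\mathrm D(c)$ for $c<1$, and Conrey \cite{Conrey} announced it for $c<8/7$. We need a version of Ingham's estimate \cite{Ingham} that loses no logarithms. We follow his argument, after multiplying $\zeta$ by smooth sieve weights, which we treat by Fourier expansion as in \cite[Appendix D]{GT}.

\begin{lem}\label{density}
The estimate $\mathrm D(c)$ holds for every $0<c<4/3$.
\end{lem}

\begin{proof}
Fix a real $\chi\in C_c^\infty(-\frac1{50},\frac1{50})$ equal to $1$ on $[0,\frac1{100}]$, and write $\chi(u)=\int\tilde\chi(\xi)e^{-i\xi u}d\xi$, where $\tilde\chi$ is a Schwartz function. Put
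\[
\lambda(d):=\mu(d)\chi\Big(\frac{\log d}L\Big),\qquad F(s):=\zeta(s)\sum_d\frac{\lambda(d)}{d^s}=\sum_n\frac{\theta(n)}{n^s}.
\]
We will use the elementary bound
\begin{equation}\label{mertens}
\sum_{p\le T}\frac1p\min\Big(1,\frac{U\log p}L\Big)\le\log U+O(1)\qquad(U\ge1).
\end{equation}

\emph{Step 1: a long mollifier.} We have $\theta(n)=\int\tilde\chi(\xi)\prod_{p\mid n}(1-p^{-i\xi/L})\,d\xi$. For fixed $j$, Cauchy--Schwarz and \eqref{mertens} give
\[
\sum_{n\le T}\frac{d_j(n)\theta(n)^2}n\ll\int|\tilde\chi(\xi)|\prod_{p\le T}\Big(1+O\Big(\frac{|1-p^{-i\xi/L}|^2}p\Big)\Big)d\xi\ll1 .
\]
The function $\theta_0=\theta-\one(n=1)$ is supported on $n>T^{1/100}$. So on $n\le T$ the Dirichlet inverse $\theta^{-1}$ equals $\sum_{0\le j<100}(-\theta_0)^{*j}$. Let $K(s)=\sum_{n\le T}\theta^{-1}(n)n^{-s}$. By \eqref{conv} and \eqref{MV}, $\|K(\frac12+it)\|_2\ll1$.

\emph{Step 2: the bound $\|F(\frac12+it)\|_4\ll1$.} Fix a smooth $w\ge\one_{[1,2]}$ supported in $[\frac12,4]$. For coprime $a,b$ with $ab\le T^{1/6}$, and shifts $\alpha_i\ll1/L$, Hughes and Young \cite[Theorem 1.1]{HY} prove that
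\begin{multline*}
\int w\Big(\frac tT\Big)\Big(\frac ab\Big)^{-it}\prod_{i=1,2}\zeta(\tfrac12+\alpha_i+it)\prod_{i=3,4}\zeta(\tfrac12+\alpha_i-it)\,dt\\
=\sum_{\kappa}c_\kappa\frac{\mathcal A_\kappa\,\mathcal B_\kappa(a,b)}{\sqrt{ab}}+O\big(T^{3/4+\varepsilon}(ab)^{7/8}\big).
\end{multline*}
Here $\kappa$ runs over six signed permutations of $(\alpha_1,\dots,\alpha_4)$, and $c_\kappa\ll T$ does not depend on $a,b$. With $\sigma_{u,v}(n)=\sum_{n_1n_2=n}n_1^{-u}n_2^{-v}$,
\begin{align*}
\mathcal A_\kappa&=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta(1+\kappa_i+\kappa_j)}{\zeta(2+\kappa_1+\dots+\kappa_4)},\\
\mathcal B_\kappa(a,b)&=\prod_{p\mid ab}\frac{\sum_{j\ge0}\sigma_{\kappa_1,\kappa_2}(p^{j+v_p(b)})\,\sigma_{\kappa_3,\kappa_4}(p^{j+v_p(a)})\,p^{-j}}{\sum_{j\ge0}\sigma_{\kappa_1,\kappa_2}(p^j)\,\sigma_{\kappa_3,\kappa_4}(p^j)\,p^{-j}}.
\end{align*}
For $p\le T$, the factor of $\mathcal B_\kappa$ at $p$ is $2+O(\log p/L+1/p)$ if $v_p(ab)=1$, and it is $O(1)$ if $v_p(ab)=2$.

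Take $a/b=d_1d_2/(d_3d_4)$ in lowest terms, and sum against $\prod_i\lambda(d_i)/\sqrt{d_i}$. The errors total $O(T^{9/10})$. The left side is holomorphic in the shifts, so by the maximum principle it suffices to bound it for $|\alpha_i|=3^i/L$. There $\mathcal A_\kappa\ll L^4$. Let the $d_i$ run over the divisors of $\prod_{p\le T}p$ and insert the Fourier expansion of $\chi$. This gives
\[
\sum_{d_1,\dots,d_4}\frac{\mathcal B_\kappa(a,b)}{\sqrt{ab}}\prod_i\frac{\lambda(d_i)}{\sqrt{d_i}}=\int_{\mathbb R^4}\prod_i\tilde\chi(\xi_i)\prod_{p\le T}E_p(\xi)\,d\xi,
\]
where $E_p$ has one term for each set of $d_i$ divisible by $p$. If $p$ divides $e$ of $d_1,d_2$ and $e'$ of $d_3,d_4$, that term is $O(p^{-\max(e,e')})$. The four terms with $e+e'=1$ have main part $-2/p$, and the four with $e=e'=1$ have main part $1/p$. With $U=1+\sum_i|\xi_i|$, we get
\[
E_p(\xi)=1-\frac4p+O\Big(\frac1p\min\Big(1,\frac{U\log p}L\Big)+\frac1{p^2}\Big).
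\]
By \eqref{mertens}, the product over $p$ is $\ll L^{-4}U^{O(1)}$. Each of the six main terms is therefore $O(T)$, as required.

\emph{Step 3: counting zeros.} Put $f=FK-1$. By H\"older's inequality, $\|f(\frac12+it)\|_{4/3}\ll1$. The Dirichlet coefficients of $f$ vanish for $n\le T$ and are $\ll d_2(n)^{O(1)}$. Thus $f(\sigma_0+it)\ll T^{3/2-\sigma_0}$ for fixed $\sigma_0\ge2$. The function
\[
\Phi(s):=\frac{s-1}{s+1}\,f(s)\,\omega\Big(\frac{s-1/2}i\Big)
\]
is holomorphic and rapidly decreasing in the strip $\frac12\le\Re s\le\sigma_0$. Hence $\mathcal I(\sigma)=\int|\Phi(\sigma+it)|^{4/3}dt$ is log-convex there \cite{HIP}. We have $\mathcal I(\frac12)\ll T$ and $\mathcal I(\sigma_0)\ll T^{1-\frac43(\sigma_0-3/2)}$. Taking $\sigma_0$ large in terms of $c$, we obtain $\mathcal I(\sigma)\ll T^{1-c(\sigma-1/2)}$ for $\frac12\le\sigma\le1$.

The function $1-f^2$ vanishes at the zeros of $\zeta$, to at least the same order, and $\log|1-f^2|\le\frac32|f|^{4/3}$. Apply Littlewood's lemma to it on a rectangle with sides $\Re s=\sigma,\sigma_0$ and heights within $1$ of $\frac54T$ and $\frac74T$. The right side contributes $O(1)$. The horizontal sides contribute $O(L)$ by Jensen's formula, since $f\ll T^{O(1)}$ near them. By \eqref{omega},
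\[
\#\{\rho:\beta\ge\sigma+1/L,\ \tfrac54T<\gamma\le\tfrac74T\}\ll L\,(\mathcal I(\sigma)+L)\ll T^{1-c(\sigma-1/2)}L .
\]
Removing the shift $1/L$ changes only the constant, as the bound is trivial within $1/L$ of the critical line. The exponent of $T$ is at least $1/3$, so summing over a geometric progression of heights gives $\mathrm D(c)$.
\end{proof}

\subsection*{Proof of Theorem \ref{T4}}
In the ranges of (1), Lemmas \ref{bounds} and \ref{density} give $\mathrm B(q,\eta)$ for some $q>k$. For $k\ge3$ we take $q=2\lfloor k/2\rfloor+2$, and for $k\le2$ we take $q>k$ with $q\eta<4/3$. Part (1) now follows from Propositions \ref{transfer} and \ref{model}.

For (2), Lemma \ref{bounds} gives $\mathrm B(k,\eta)$. Replacing $\phi$ by the function $\phi_j$ of \eqref{dilate} therefore changes the weight by $O(2^{-j})$ in $\|\cdot\|_1$. The bound claimed for $\phi_j$ tends to the bound claimed for $\phi$, and $\sigma_{\phi_j}\to\sigma_\phi>0$. So we may assume $m\eta<1$.

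Let $\psi\in\FF_\eta$ be fixed and $0\le j\le k$. The mean value theorem on intervals of length $2T/L$, together with \eqref{omega}, gives $\av{(1-\omega)|S_\psi|^j}\ll1/L$. Put $P=P_x$ with $x=T^{1/\LL}$. Lemma \ref{orth}(1), the model version of \eqref{ST}, and Proposition \ref{model} give, for all fixed $h,\ell$,
\[
\av{\omega P^h\overline P{}^\ell S_\psi^j}=\big(\one(h=\ell)\,h!\,\mu_j\sigma_\psi^j+o(1)\big)\LL^{(h+\ell)/2}.
\]
It follows that $\av{S_\psi^j}\to\mu_j\sigma_\psi^j$. Since $\|(N_\phi-\hat\phi(0))^k-\omega S_\phi^k\|_1\to0$, it also follows that $P(\tau_k)/\sqrt\LL\to\mathcal N_{\mathbb C}(0,1)$ in distribution.

By \eqref{ST}, the set $\mathcal E=\{t\in[T,2T]:|Z-P|>\LL^{1/4}\}$ has measure $o(T)$. The left side of (2) is at most
\[
\limsup_T\PP(\tau_k\in\mathcal E)=\limsup_T\frac{\av{\one_{\mathcal E}S_\phi^k}}{\mu_k\sigma_\phi^k}.
\]
Given $\varepsilon>0$, use a smooth even cutoff to write $\phi=\psi_0+\psi$ in $\FF_\eta$, where $\hat\psi_0$ is supported in $(-\eta_k,\eta_k)$ and
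\[
\sigma_\psi^2\le\int_{|u|>\eta_k}|u|\hat\phi(u)^2du+\varepsilon .
\]
As in (1), $\|S_{\psi_0}\|_q\ll1$ for some $q>k$. Hence $\|\one_{\mathcal E}S_{\psi_0}\|_k\to0$.

Let $\mathrm{He}$ be the monic Hermite polynomial of degree $m$ for the centered Gaussian of variance $\sigma_\psi^2$. The first $2m$ moments of $S_\psi$ tend to the Gaussian ones, so $\|\mathrm{He}(S_\psi)\|_2^2\to m!\,\sigma_\psi^{2m}$. The difference $S_\psi^m-\mathrm{He}(S_\psi)$ has degree less than $m$ in $S_\psi$, so it is bounded in $\|\cdot\|_r$ for some $r>2$. Consequently
\[
\|\one_{\mathcal E}S_\psi^m\|_2\le\|\mathrm{He}(S_\psi)\|_2+o(1),
\]
and by Minkowski's inequality $\limsup_T\av{\one_{\mathcal E}S_\phi^k}\le m!\,\sigma_\psi^{2m}$. Since $m!/\mu_{2m}=2^m/\binom{2m}m$, letting $\varepsilon\to0$ completes the proof.\qed

\end{document}
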